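\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wH}{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Sequentially $S_r$ graphs and vertex decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Haghighi, Terai, Yassemi and Zaare-Nahandi proved that a sequentially $S_2$ bipartite graph is vertex decomposable. We extend their theorem to the graphs in which every induced subgraph with an edge has two independent sets that each meet all maximal cliques. These include all Meyniel graphs, comparability graphs and complements of chordal graphs. For unmixed graphs one such set is enough, so every strongly perfect $S_2$ graph is vertex decomposable. In general one set is not enough, even if $S_2$ is replaced by $S_r$ for an arbitrary fixed $r$. We also determine all lower bounds on the girth and the odd girth that force a sequentially Cohen-Macaulay graph to be vertex decomposable: the graph must be required either to be bipartite or to have girth at least $11$. The main step is a construction of shellable graphs of girth $10$ and arbitrarily large odd girth with no shedding vertex. Along the way we show that a join of two complexes is sequentially $S_r$ if and only if both factors are.
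\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $G$ be a finite simple graph, and let $\Delta_G$ be the complex of independent sets of $G$. Properties of $\Delta_G$ are attributed to $G$. Haghighi, Terai, Yassemi and Zaare-Nahandi \cite{HTYZ} introduced the sequentially $S_r$ property, which for $r\ge 2$ fits into the chain
\begin{equation}\label{eq:chain}
\begin{gathered}
\text{vertex decomposable}\ \Rightarrow\ \text{shellable}\ \Rightarrow\ \text{sequentially Cohen-Macaulay}\\
\Rightarrow\ \text{sequentially } S_{r+1}\ \Rightarrow\ \text{sequentially } S_r .
\end{gathered}
\end{equation}
For general graphs these properties differ; see \cite{VT26} for the smallest Cohen-Macaulay examples. For bipartite graphs they all coincide \cite[Corollary 4.8]{HTYZ}. This theorem completed work of Van Tuyl and Villarreal \cite{VV} and of Van Tuyl \cite{VT}, who had treated the first three properties. In this paper we ask how far the bipartite hypothesis can be weakened, either by allowing odd cycles with chords or by allowing long odd cycles.

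An independent set is \emph{strong} if it meets every maximal clique. Following Berge and Duchet \cite{BD}, a graph is \emph{strongly perfect} if each of its induced subgraphs has a strong independent set. We prove that all the properties in \eqref{eq:chain} coincide when every induced subgraph with an edge has two strong independent sets, and we describe them in graph-theoretic terms (see Theorem \ref{thm:main}). The theorem applies to comparability graphs, to complements of chordal graphs, and to Meyniel graphs, that is, graphs in which every odd cycle of length at least $5$ has two chords (see Corollary \ref{cor:classes}). Besides bipartite graphs, the closest earlier cases are the following. Chordal graphs are always vertex decomposable \cite{Wo09}. Sequentially Cohen-Macaulay complements of chordal graphs are vertex decomposable (see \cite[Theorem 2.5]{Na}). Ficarra and Moradi \cite[Theorem 2.3]{FM} proved that Cohen-Macaulay permutation graphs are vertex decomposable. All of these graphs are covered by our theorem.

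It is natural to hope for the same theorem for all strongly perfect graphs. We show that it holds for the unmixed ones (see Theorem \ref{thm:pure}), which extends the equivalence of $S_2$ and Cohen-Macaulayness for bipartite and chordal graphs \cite{HYZ}. Without unmixedness it is false: for every $r\ge 2$ there is a strongly perfect graph on $4r$ vertices which is sequentially $S_r$ but not sequentially $S_{r+1}$ (see Proposition \ref{prop:W}).

We then turn to graphs without short cycles. A Cohen-Macaulay graph is vertex decomposable if its girth is at least $5$ \cite{BC,HMT}, or if it has no cycles of length $3$ or $5$ \cite{CCR}. In the nonpure case, Castrill\'on, Cruz and Reyes \cite[Section 3]{CCR} characterized the shellable graphs of girth at least $11$, and their characterization shows that these graphs are vertex decomposable. We observe that the sequentially $S_3$ property is already enough (see Theorem \ref{thm:girth}). Our main result in this direction is that $11$ is optimal, and that forbidding short odd cycles does not help. There are shellable graphs of girth $10$ and arbitrarily large odd girth that have no shedding vertex (see Theorem \ref{thm:ring}). This settles the problem for every pair of lower bounds on girth and odd girth (see Corollary \ref{cor:range}).

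Two questions were posed in \cite{HTYZ}. The one on topological invariance was answered by Goodarzi \cite{Go}. We answer the one on joins, for every $r$ (see Proposition \ref{prop:join}). We close with two questions that we have not been able to settle.

\section{Criteria for sequentially $S_r$ complexes and graphs}

In this section we recall the homological description of the sequentially $S_r$ property and derive an exchange lemma and the result on joins. We then show that the deletion of a codominated vertex preserves the property, and we give a criterion for vertex decomposability.

Throughout, $r\ge 2$ and homology has coefficients in $k$. By \cite[Theorem 2.6]{HTYZ}, a simplicial complex $\Delta$ is sequentially $S_r$ if and only if all its pure skeletons satisfy Serre's condition $S_r$; this may be taken as the definition. Let $\Delta_{\ge m}$ denote the subcomplex generated by the faces with at least $m$ vertices. If there are no such faces it is the void complex, whose reduced homology is zero. The pure $(m-1)$-skeleton of $\Delta$ is the $(m-1)$-skeleton of $\Delta_{\ge m}$. Hence Terai's criterion for $S_r$ (see \cite[Section 2]{HTYZ}) takes the following form, which is stated in \cite[Section 2]{Go}.

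\begin{lem}\label{lem:criterion}
A simplicial complex $\Delta$ is sequentially $S_r$ if and only if
$$\wH_j\big((\lk_\Delta F)_{\ge m}\big)=0\quad\text{for all } F\in\Delta,\ m\ge 0 \text{ and } j\le \min(r,m)-2 .$$
\end{lem}

In particular the property passes to links. Also, $\Delta$ is $S_r$ if and only if it is pure and sequentially $S_r$ \cite[Corollary 2.7]{HTYZ}.

\begin{lem}\label{lem:exchange}
Let $\Delta$ be sequentially $S_2$, and let $F$ be a facet. If $\Delta$ has another facet with at least $\#F$ vertices, then there are $x\in F$ and $y\notin F$ such that $(F\setminus\{x\})\cup\{y\}\in\Delta$.
\end{lem}

\begin{proof}
Among the facets $E\ne F$ with $\#E\ge\#F$, choose one for which $\sigma=E\cap F$ is as large as possible. Put $m=\#(F\setminus\sigma)\ge 1$. If $m\ge 2$, then $(\lk_\Delta\sigma)_{\ge m}$ is connected, and it has the distinct facets $F\setminus\sigma$ and $E\setminus\sigma$. So $F\setminus\sigma$ meets another of its facets, say $E'$, and $E'\cup\sigma$ contradicts the choice of $E$. Thus $m=1$. Take $x\in F\setminus\sigma$ and $y\in E\setminus\sigma$.
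\end{proof}

The case $r=2$ of the next result answers \cite[Question 4.12]{HTYZ}.

\begin{prop}\label{prop:join}
Let $\Delta$ and $\Gamma$ be nonvoid complexes on disjoint vertex sets. Then $\Delta*\Gamma$ is sequentially $S_r$ if and only if $\Delta$ and $\Gamma$ are sequentially $S_r$.
\end{prop}

\begin{proof}
Each factor is the link in $\Delta*\Gamma$ of a facet of the other, which gives one implication. Conversely, assume that both factors are sequentially $S_r$. Links in a join are joins of links, so it suffices to check Lemma \ref{lem:criterion} for $F=\emptyset$. Fix $m$, and for $a\ge 0$ put
$$\Sigma_a=\bigcup_{b\ge a}\Delta_{\ge b}*\Gamma_{\ge m-b}.$$
Then $\Sigma_0=(\Delta*\Gamma)_{\ge m}$, and $\Sigma_a$ is void for large $a$. Let $c=\max(m-a,0)$. The faces in $\Sigma_a\setminus\Sigma_{a+1}$ are the sets $E\cup E'$ with $E\in\Delta_{\ge a}\setminus\Delta_{\ge a+1}$ and $E'\in\Gamma_{\ge c}$. By the K\"unneth formula,
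$$\wH_j(\Sigma_a,\Sigma_{a+1})\cong\bigoplus_{p+q=j-1}\wH_p(\Delta_{\ge a},\Delta_{\ge a+1})\otimes\wH_q(\Gamma_{\ge c}).$$
The first factor vanishes for $p\le\min(r,a)-2$, by the long exact sequence of the pair. The second vanishes for $q\le\min(r,c)-2$. A nonzero term therefore has
$$j\ge\min(r,a)+\min(r,c)-1\ge\min(r,m)-1.$$
Descending induction on $a$ gives $\wH_j(\Sigma_0)=0$ for $j\le\min(r,m)-2$.
\end{proof}

A vertex $v$ of $\Delta$ is a \emph{shedding vertex} if no face of $\lk_\Delta v$ is a facet of $\Delta\setminus v$. The complex is \emph{vertex decomposable} if it is a simplex, or if it has a shedding vertex whose link and deletion are vertex decomposable. Shellability is meant in the nonpure sense. For the first two implications in \eqref{eq:chain}, see \cite[Theorem 11.3]{BW} and \cite[Chapter III, \S2]{St}.

We write $N_G[x]$ for the closed neighborhood of $x$, and $N_G[F]$ for the union of the $N_G[x]$ with $x\in F$. The link of a face $F$ in $\Delta_G$ is the independence complex of $G\setminus N_G[F]$. Following B\i y\i ko\u{g}lu and Civan \cite{BC}, we call a vertex $x$ \emph{codominated} if $N_G[y]\subseteq N_G[x]$ for some $y\ne x$. We call such a $y$ a \emph{witness} for $x$. A graph is \emph{codismantlable} if it can be made edgeless by successive deletions of codominated vertices. For example, forests are codismantlable.

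Let $x$ be codominated with witness $y$. We will use two simple facts.
\begin{itemize}
\item[(A)] Every maximal independent set of $G\setminus x$ meets $N_G[y]\setminus\{x\}$, so it is maximal in $G$. Thus $x$ is a shedding vertex (see \cite[Lemma 6]{Wo09}), and $\Delta_{G\setminus x}$ is pure if $\Delta_G$ is.
\item[(B)] If $F\in\Delta_G$ and $x\notin N_G[F]$, then $y\notin N_G[F]$. Thus $x$ is still codominated in $G\setminus N_G[F]$.
\end{itemize}

\begin{lem}\label{lem:delete}
If $G$ is sequentially $S_r$ and $x$ is codominated, then $G\setminus x$ is sequentially $S_r$.
\end{lem}

\begin{proof}
Let $y$ be a witness for $x$, let $F\in\Delta_{G\setminus x}$, and put $H=G\setminus N_G[F]$. If $x$ is not a vertex of $H$, then $F$ has the same link in $\Delta_G$ and in $\Delta_{G\setminus x}$. Otherwise the two links are $\Delta_H$ and $\Delta_{H\setminus x}$, and $y$ is a witness for $x$ in $H$ by (B). The map that sends $x$ to $y$ and fixes all other vertices takes each independent set of $H$ to an independent set of $H\setminus x$ of the same size. It is therefore a simplicial retraction of $(\Delta_H)_{\ge m}$ onto $(\Delta_{H\setminus x})_{\ge m}$, for every $m$. The homology of a retract is a direct summand, so Lemma \ref{lem:criterion} applies.
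\end{proof}

A codismantlable graph need not be vertex decomposable \cite{BC}, but the next lemma shows that it is if all its links are codismantlable. The first part of the proof is the usual argument that the order of dismantling does not matter (compare \cite{HN}).

\begin{lem}\label{lem:vd}
If $G\setminus N_G[F]$ is codismantlable for every $F\in\Delta_G$, then $G$ is vertex decomposable.
\end{lem}

\begin{proof}
We first show, by induction on the number of vertices, that if $H$ is codismantlable and $x$ is codominated in $H$, then $H\setminus x$ is codismantlable. Choose a codominated vertex $x'$ such that $H\setminus x'$ is codismantlable. If $N_H[x]=N_H[x']$, then $H\setminus x\cong H\setminus x'$. Otherwise $x$ has a witness different from $x'$, because if $x'$ is a witness for $x$, then so is every witness for $x'$. By symmetry $x'$ has a witness different from $x$. So $x$ is codominated in $H\setminus x'$, and $x'$ is codominated in $H\setminus x$. By induction $H\setminus\{x,x'\}$ is codismantlable, and hence so is $H\setminus x$.

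Now we prove the lemma by induction on the number of vertices. We may assume that $G$ has an edge, so it has a codominated vertex $x$. The graph $G\setminus N_G[x]$ inherits the hypothesis. So does $G\setminus x$, by (B) and the previous paragraph. Both are vertex decomposable by induction, and $x$ is a shedding vertex by (A).
\end{proof}

\section{Strong independent sets and sequentially $S_2$ graphs}

In this section we extend the theorem on bipartite graphs to graphs with two strong independent sets in each induced subgraph. We then examine what remains true when only one such set is required.

\begin{defn}
A graph is \emph{doubly strongly perfect} if each of its induced subgraphs with at least one edge has two distinct strong independent sets.
\end{defn}

A strong independent set is a facet of $\Delta_G$, since every vertex lies in a maximal clique. Van Tuyl and Villarreal \cite[Lemma 3.9]{VV} found a vertex of degree one in a sequentially Cohen-Macaulay bipartite graph by comparing the two color classes. The following lemma replaces color classes by strong independent sets, and vertices of degree one by witnesses.

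\begin{lem}\label{lem:strong}
Let $G$ be sequentially $S_2$, and let $S$ be a strong independent set. If $\Delta_G$ has another facet with at least $\#S$ vertices, then some vertex of $S$ is codominated.
\end{lem}

\begin{proof}
By Lemma \ref{lem:exchange} there are $x\in S$ and $y\notin S$ such that $y$ has no neighbor in $S\setminus\{x\}$. Every maximal clique containing $y$ meets $S$, so it contains $x$. The union of these cliques is $N_G[y]$. Hence $N_G[y]\subseteq N_G[x]$.
\end{proof}

\begin{thm}\label{thm:main}
For a doubly strongly perfect graph $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is vertex decomposable.
\item[(ii)] $G$ is shellable.
\item[(iii)] $G$ is sequentially Cohen-Macaulay.
\item[(iv)] $G\setminus N_G[F]$ is codismantlable for every $F\in\Delta_G$.
\item[(v)] $G$ is sequentially $S_2$.
\end{enumerate}
In particular, the sequentially Cohen-Macaulay property of $G$ does not depend on $k$.
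\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(v)$: See \eqref{eq:chain}.

$(iv)\Rightarrow(i)$: This is Lemma \ref{lem:vd}.

$(v)\Rightarrow(iv)$: Each graph $G\setminus N_G[F]$ is doubly strongly perfect and sequentially $S_2$. So it suffices to show that every graph $H$ with these two properties is codismantlable. If $H$ has an edge, it has distinct strong independent sets $S$ and $S'$, say with $\#S\le\#S'$. By Lemma \ref{lem:strong} it has a codominated vertex $x$. The graph $H\setminus x$ has the same two properties by Lemma \ref{lem:delete}, and we conclude by induction on the number of vertices.
\end{proof}

\begin{cor}\label{cor:classes}
Conditions {\rm (i)--(v)} of Theorem \ref{thm:main} are equivalent for Meyniel graphs, for comparability graphs of finite posets, and for complements of chordal graphs.
\end{cor}

\begin{proof}
Each class is closed under induced subgraphs. So we need only find two strong independent sets in a member $G$ that has an edge.

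Ho\`ang \cite{Ho} proved that every vertex of a Meyniel graph lies in a strong independent set. Apply this to the two ends of an edge.

In a poset, every maximal chain contains a minimal element and a maximal element. So the set of minimal elements and the set of maximal elements are strong in the comparability graph. They differ unless the poset is an antichain.

Suppose that the complement $\overline G$ is chordal. It is not complete, so by Dirac's theorem \cite{Di} it has two nonadjacent vertices $s,s'$ whose closed neighborhoods are cliques. Every maximal independent set of $\overline G$ meets both $N_{\overline G}[s]$ and $N_{\overline G}[s']$. These two sets are therefore distinct strong independent sets of $G$.
\end{proof}

\begin{rem}
Bipartite graphs are both Meyniel graphs and comparability graphs. In a bipartite graph the codominated vertices are the neighbors of the vertices of degree one, so Corollary \ref{cor:classes} contains \cite[Corollary 4.8]{HTYZ}. Chordal graphs are Meyniel graphs, and permutation graphs are comparability graphs.
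\end{rem}

If $G$ is unmixed, that is, if $\Delta_G$ is pure, the second strong independent set is not needed.

\begin{thm}\label{thm:pure}
For a strongly perfect graph $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is unmixed and vertex decomposable.
\item[(ii)] $G$ is Cohen-Macaulay.
\item[(iii)] $G$ is $S_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Only $(iii)\Rightarrow(i)$ needs proof. The $S_2$ property implies purity and passes to links. By Lemma \ref{lem:vd} it suffices to show that every strongly perfect $S_2$ graph $H$ is codismantlable. If $H$ has an edge, then $\Delta_H$ has at least two facets, all of the same size. Lemma \ref{lem:strong}, applied to any strong independent set, gives a codominated vertex $x$. By (A) and Lemma \ref{lem:delete}, the graph $H\setminus x$ is again $S_2$. We conclude by induction.
\end{proof}

We now show that Theorem \ref{thm:main} fails for strongly perfect graphs, whichever $S_r$ is used. A graph is \emph{perfectly orderable} if its vertices have a linear order with no induced path $t,u,v,w$ such that $t<u$ and $w<v$. Chv\'atal \cite{Ch} proved that such graphs are strongly perfect.

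Let $W_r$ be the graph with vertices $c_i,x_i,p_i,q_i$ $(1\le i\le r)$ and edges
$$x_ip_i,\quad p_iq_i,\quad q_ic_i\quad(\text{all } i),\qquad x_ic_j\quad(\text{all } i,j),\qquad x_ix_j\quad(i\ne j).$$

\begin{prop}\label{prop:W}
For every $r\ge 2$, the graph $W_r$ is perfectly orderable and sequentially $S_r$, but it is not sequentially $S_{r+1}$. In particular it is not vertex decomposable.
\end{prop}

\begin{proof}
Order the vertices by listing first the $c_i$, then the $x_i$, then the $p_i$, and last the $q_i$. Suppose that $t,u,v,w$ is an induced path with $t<u$ and $w<v$. Its middle edge contains no $c_i$, since $c_i$ has no earlier neighbor. It is not $x_ip_i$, since $x_i$ is the only earlier neighbor of $p_i$. It is not $x_ix_j$, since every earlier neighbor of $x_i$ lies in the closed neighborhood of $x_j$. It is not $p_iq_i$, since the ends of the path would be the adjacent vertices $x_i$ and $c_i$. Thus $W_r$ is perfectly orderable.

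Put $X=\{x_1,\dots,x_r\}$ and $\Delta=\Delta_{W_r}$. The graph $W_r\setminus X$ is the disjoint union of the paths $p_i,q_i,c_i$. Let $F$ be a nonempty face of $\Delta$, and let $H=W_r\setminus N_{W_r}[F]$. We claim that $H$ is codismantlable. If $F$ contains some $x_i$ or $c_i$, then $H$ misses $X$ and is a forest. Otherwise $F$ contains some $p_i$ or some $q_i$. Put $y=c_i$ in the first case and $y=x_i$ in the second. Then $y$ is a vertex of $H$, and $N_H[y]\subseteq X\cup\{c_1,\dots,c_r\}$. So $y$ is a witness for every $x_j\ne y$ in $H$. Deleting these vertices leaves a forest, which proves the claim. By Lemma \ref{lem:vd}, the link of every nonempty face of $\Delta$ is vertex decomposable.

It remains to examine $F=\emptyset$ in Lemma \ref{lem:criterion}. Let $\Lambda=\Delta_{W_r\setminus X}$. It is vertex decomposable by Lemma \ref{lem:vd}. It is also a join of $r$ complexes, each the disjoint union of an edge and a point, so it is homotopy equivalent to the $(r-1)$-sphere. Since $X$ is a clique, $\Delta$ is obtained from $\Lambda$ by attaching a cone over each $\lk_\Delta x_i\subseteq\Lambda$. This link is itself a cone with apex $q_i$. Hence $\Delta$ is also homotopy equivalent to the $(r-1)$-sphere.

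Every facet of $\Delta$ that meets $X$ has exactly $r+1$ vertices. The other facets of $\Delta$ are facets of $\Lambda$ different from $\{q_1,\dots,q_r\}$, so they have at least $r+1$ vertices. Therefore
$$\Delta_{\ge m}=\Delta\quad(m\le r+1),\qquad \Delta_{\ge m}=\Lambda_{\ge m}\quad(m\ge r+2).$$
By Lemma \ref{lem:criterion}, $\Delta$ is sequentially $S_r$. It is not sequentially $S_{r+1}$, because $\wH_{r-1}(\Delta_{\ge r+1})\ne 0$.
\end{proof}

\begin{rem}
A strongly perfect graph has no chordless odd cycle of length at least $5$. So $W_2$, which has eight vertices, also shows that the two chords in the definition of a Meyniel graph cannot be reduced to one in Corollary \ref{cor:classes}.
\end{rem}

\section{Sequentially $S_r$ graphs without short cycles}

In this section we determine which lower bounds on the lengths of cycles and of odd cycles force a sequentially Cohen-Macaulay graph to be vertex decomposable. We first treat girth at least $11$, and then construct the examples of girth $10$. Forests are regarded as having infinite girth.

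In the next theorem, the argument that isolates a shortest cycle is due to Castrill\'on, Cruz and Reyes \cite[Section 3]{CCR}, who used it for shellability. We include it for completeness.

\begin{thm}\label{thm:girth}
For a graph $G$ of girth at least $11$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is vertex decomposable.
\item[(ii)] $G$ is shellable.
\item[(iii)] $G$ is sequentially Cohen-Macaulay.
\item[(iv)] There is no $F\in\Delta_G$ such that $G\setminus N_G[F]$ is a cycle.
\item[(v)] $G$ is sequentially $S_3$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(v)$: See \eqref{eq:chain}.

$(v)\Rightarrow(iv)$: The property passes to links, and the only sequentially $S_3$ cycles are those of length $3$ and $5$ \cite[Proposition 4.2]{HTYZ}.

$(iv)\Rightarrow(i)$: We show that each $H=G\setminus N_G[F]$ with an edge has a vertex of degree one. Suppose not. After adding the isolated vertices of $H$ to $F$, we may assume that all degrees in $H$ are at least $2$. Let $C$ be a shortest cycle of $H$. No path of length $p\le 5$, open or closed, leaves $C$ and returns to it. Indeed, if its ends were at distance $d$ along $C$, we would get a cycle shorter than $C$ when $d>p$, and a cycle of length at most $10$ when $d\le p$.

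It follows that each $x\in N_H[C]\setminus C$ has a neighbor $x'\notin N_H[C]$, and that the vertices $x'$ form an independent set. Extend this set to a maximal independent set $I$ of $H\setminus N_H[C]$. Then $H\setminus N_H[I]=C$, contrary to (iv).

If $y$ has degree one in $H$ and $x$ is its neighbor, then $x$ is codominated, and $H\setminus x$ is $H\setminus N_H[y]$ together with an isolated vertex. By induction every $G\setminus N_G[F]$ is codismantlable, and Lemma \ref{lem:vd} applies.
\end{proof}

We now construct the examples. Fix an even integer $n\ge 6$. Let $U=\mathbb Z/2n\mathbb Z$, and let $d(i,j)\in\{0,\dots,n\}$ be the cyclic distance on $U$. Call $i,j\in U$ \emph{consecutive} if $d(i,j)=1$, and \emph{coupled} if $d(i,j)=n-1$. Thus $j$ is coupled to $i$ exactly when it is consecutive to $i+n$. The consecutive pairs form a single cycle through $U$. So do the coupled pairs, because $\gcd(n-1,2n)=1$.

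Let $G_n$ be the graph obtained from the independent set $U$ as follows. For each consecutive pair $i,j$ add a new vertex $a_{ij}=a_{ji}$ and the path $i,a_{ij},j$. For each coupled pair $i,j$ add two new vertices and the path $i,b_{ij},b_{ji},j$. The graph $G_n$ has $8n$ vertices.

\begin{lem}\label{lem:cycles}
The graph $G_n$ has girth $10$, and all its odd cycles have length greater than $2n$. It has no shedding vertex.
\end{lem}

\begin{proof}
A cycle of $G_n$ runs through $\ell\ge 3$ elements of $U$. If $c$ of its steps join coupled elements, its length is $2\ell+c$. Each step changes the residue modulo $n$ by $\pm1$. Since $n$ is even, so is $\ell$. If $\ell\ge 6$, the length is at least $12$. If $\ell=4$, then, as $n\ge 6$, there are two steps of each sign. So two opposite elements of the cycle have the form $i$ and $i+n$. Each of the other two elements is consecutive to one of these and coupled to the other. Hence $c=2$ and the length is $10$. The elements $0,1,n,n+1$ give such a cycle.

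For an odd cycle, $c$ is odd. A consecutive step adds $\pm1$ and a coupled step adds $n\pm1$. So a sum of $\ell$ terms $\pm1$ is congruent to $n$ modulo $2n$. Hence $\ell\ge n$, and the length exceeds $2n$.

Finally, let $x$ be a vertex. Every neighbor $y$ of $x$ has a neighbor $y'\ne x$. There are no cycles of length $3$ or $5$, so the vertices $y'$ form an independent set of $G_n\setminus N_{G_n}[x]$. A maximal independent set of this graph that contains them is also maximal in $G_n\setminus x$. Thus $x$ is not a shedding vertex.
\end{proof}

To shell $\Delta_{G_n}$ we delete faces instead of vertices. A nonempty face $\sigma$ of $\Delta$ is a \emph{shedding face} if for every face $\tau\supseteq\sigma$ and every $v\in\sigma$ there is $w\notin\tau$ with $(\tau\setminus\{v\})\cup\{w\}\in\Delta$. Let $\Delta\setminus\sigma$ be the complex of faces that do not contain $\sigma$. The following lemma is due to Jonsson \cite{Jo} and Woodroofe \cite{Wo11}.

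\begin{lem}\label{lem:shedding}
If $\sigma$ is a shedding face of $\Delta$, and both $\Delta\setminus\sigma$ and $\lk_\Delta\sigma$ are shellable, then $\Delta$ is shellable.
\end{lem}

\begin{proof}
The exchange property shows that each facet of $\Delta\setminus\sigma$ is a facet of $\Delta$. List these facets in a shelling order, followed by the facets containing $\sigma$ in the order of a shelling of the link. If $F\supseteq\sigma$ and $E\not\supseteq\sigma$ are facets, choose $v\in\sigma\setminus E$. Then $F\setminus\{v\}$ lies in a facet $E'$ of $\Delta\setminus\sigma$, and $F\setminus E'=\{v\}$. So the list is a shelling.
\end{proof}

Call a subset of $U$ a \emph{chain} if it has at least two elements and is connected in the cycle of coupled pairs. In particular $U$ is a chain, and so is every coupled pair. Let $\sigma_1,\dots,\sigma_N$ be a list consisting of
\begin{enumerate}
\item[(1)] all chains, in order of nonincreasing size; then
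\item[(2)] all pairs that are not coupled, in order of nonincreasing distance; then
\item[(3)] all one-element subsets of $U$.
\end{enumerate}
This order has the following property.
\begin{itemize}
\item[($*$)] If $\{i,j\}$ is a pair of type (2), there is an $i'$ consecutive to $i$ such that $\{i',j\}$ is a pair occurring earlier in the list.
\end{itemize}
Indeed, take $i'$ with $d(i',j)=d(i,j)+1$ if $d(i,j)\le n-2$, and either consecutive element if $d(i,j)=n$.

For $0\le t\le N$, let $\Delta_t$ be the complex of independent sets of $G_n$ that contain none of $\sigma_1,\dots,\sigma_t$. No set in the list contains an earlier one. Hence $\sigma_t\in\Delta_{t-1}$ and $\Delta_t=\Delta_{t-1}\setminus\sigma_t$.

\begin{lem}\label{lem:links}
If $0\le t\le N$, $F\in\Delta_t$ and $F\cap U\ne\emptyset$, then $\lk_{\Delta_t}F$ is vertex decomposable.
\end{lem}

\begin{proof}
Put $L=\lk_{\Delta_t}F$, and let $V$ be the set of vertices $w$ with $\{w\}\in L$. We use induction on $\#V$. Let
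$$C=F\cap U,\qquad Z=V\cap U.$$
Since $C\ne\emptyset$, we have $Z\ne U$. All the $\sigma_s$ lie in $U$, so a vertex outside $U\cup F$ belongs to $V$ exactly when it has no neighbor in $F$.

Suppose first that some $w\in V\setminus U$ has exactly one neighbor $i$ in $V$, and that $i\in Z$. Then $L\setminus i$ is the cone over $\lk_Lw$ with apex $w$, and $w$ is not a vertex of $\lk_Li$. Thus $i$ is a shedding vertex of $L$. The complexes $\lk_Lw$ and $\lk_Li$ are vertex decomposable by induction, and a cone over a vertex decomposable complex is vertex decomposable. So $L$ is vertex decomposable.

From now on assume that there is no such $w$. We claim that the following hold for every $i\in Z$.
\begin{itemize}
\item[(a)] Every element consecutive to $i$ lies in $C\cup Z$.
\item[(b)] No element coupled to $i$ lies in $C$.
\item[(c)] If $i$ is coupled to an element of $Z$, then $i+n$, $i-1$ and $i+1$ lie in $C$.
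\end{itemize}
If (a) failed for an element $j$, we could take $w=a_{ij}$. If (b) failed for an element $j$, then $b_{ji}$ would lie in neither $F$ nor $V$, and we could take $w=b_{ij}$.

For (c), we first show that $i+n\notin Z$. Suppose that both $i$ and $i+n$ lie in $Z$. Each of $i+1$ and $i+1+n$ is consecutive to one of them and coupled to the other, so it lies in $Z$ by (a) and (b). Repeating this gives $Z=U$, a contradiction. Now let $j\in Z$ be coupled to $i$. Then $i+n$ is consecutive to $j$, so $i+n\in C$ by (a). The elements $i\pm1$ are coupled to $i+n$, so they are not in $Z$, by (b). They lie in $C$ by (a). This proves (c).

By (c), no element of $Z$ is both consecutive to an element of $Z$ and coupled to an element of $Z$. So a cycle in the induced subgraph $G_n[V]$ would use only consecutive steps or only coupled steps. Either case forces $Z=U$. Hence $G_n[V]$ is a forest.

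We finish by showing that no $\sigma_s$ with $s\le t$ lies in $C\cup Z$. This implies that $L$ is the independence complex of the forest $G_n[V]$, which is vertex decomposable by Lemma \ref{lem:vd}.

Suppose otherwise, and take the least $s\le t$ with $\sigma_s\subseteq C\cup Z$. Since $F\in\Delta_t$ and $F\cup\{i\}\in\Delta_t$ for all $i\in Z$, the set $\sigma_s$ has at least two elements in $Z$. So it is not of type (3). If it is of type (2), then ($*$) and (a) give an earlier pair in $C\cup Z$, a contradiction. Thus $\sigma_s$ is a chain that meets $Z$. By (b) it is contained in $Z$, so $\sigma_s\ne U$. By (c), the set $C$ contains the chain $\sigma_s+n$ and every element coupled to one of its members. Together these form a chain strictly larger than $\sigma_s$. That chain occurs earlier in the list, which is again a contradiction.
\end{proof}

\begin{thm}\label{thm:ring}
For every even $n\ge 6$, the graph $G_n$ is shellable and has no shedding vertex. It has girth $10$ and no odd cycle of length at most $2n$.
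\end{thm}

\begin{proof}
By Lemma \ref{lem:cycles} only shellability remains. We claim that $\sigma_t$ is a shedding face of $\Delta_{t-1}$ for each $t$. Let $\sigma_t\subseteq\tau\in\Delta_{t-1}$ and $i\in\sigma_t$. It suffices to find a neighbor $w$ of $i$ whose other neighbor is not in $\tau$. For then $w\notin\tau$ and $w\notin U$, so $(\tau\setminus\{i\})\cup\{w\}\in\Delta_{t-1}$.

Case I. $\sigma_t$ is a chain. Some $j\in\sigma_t$ is coupled to $i$, so $b_{ji}\notin\tau$. Take $w=b_{ij}$.

Case II. $\sigma_t=\{i,j\}$ is of type (2). The element $i'$ given by ($*$) is not in $\tau$. Take $w=a_{ii'}$.

Case III. $\sigma_t=\{i\}$. All pairs occur earlier in the list, so $\tau\cap U=\{i\}$. Take $w=a_{i,i+1}$.

This proves the claim. The link of $\sigma_t$ in $\Delta_{t-1}$ is shellable by Lemma \ref{lem:links}. The last complex $\Delta_N$ is the independence complex of the forest $G_n\setminus U$, so it is shellable. By Lemma \ref{lem:shedding} and descending induction on $t$, the complex $\Delta_0=\Delta_{G_n}$ is shellable.
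\end{proof}

For an integer $g\ge 3$ and for $h\in\{3,4,\dots\}\cup\{\infty\}$, let $\mathcal G(g,h)$ be the class of graphs of girth at least $g$ that have no odd cycle of length less than $h$.

\begin{cor}\label{cor:range}
The following are equivalent:
\begin{enumerate}
\item[(i)] Every shellable graph in $\mathcal G(g,h)$ is vertex decomposable.
\item[(ii)] Every sequentially Cohen-Macaulay graph in $\mathcal G(g,h)$ is vertex decomposable.
\item[(iii)] Every sequentially $S_3$ graph in $\mathcal G(g,h)$ is vertex decomposable.
\item[(iv)] $g\ge 11$ or $h=\infty$.
\end{enumerate}
Moreover, $S_3$ can be replaced by $S_2$ in {\rm (iii)} if and only if $h=\infty$.
\end{cor}

\begin{proof}
$(iv)\Rightarrow(iii)$: Use Theorem \ref{thm:girth} if $g\ge 11$. If $h=\infty$ the graphs are bipartite, and $S_2$ suffices by Corollary \ref{cor:classes}.

$(iii)\Rightarrow(ii)\Rightarrow(i)$: See \eqref{eq:chain}.

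$(i)\Rightarrow(iv)$: If $g\le 10$ and $h$ is finite, then $G_n\in\mathcal G(g,h)$ for large even $n$. Theorem \ref{thm:ring} contradicts (i).

Finally, if $h$ is finite, then $\mathcal G(g,h)$ contains all sufficiently long odd cycles. These are sequentially $S_2$ but not sequentially $S_3$ \cite[Theorem 4.1 and Proposition 4.2]{HTYZ}.
\end{proof}

Two questions remain open. Proposition \ref{prop:W} shows that no fixed sequential Serre condition implies vertex decomposability for strongly perfect graphs. However, the graphs $W_r$ are not sequentially Cohen-Macaulay, and Theorem \ref{thm:pure} settles only the unmixed case of the following.

\begin{ques}
Is every sequentially Cohen-Macaulay strongly perfect graph vertex decomposable?
\end{ques}

Even cycles are not sequentially $S_2$ \cite[Theorem 4.1]{HTYZ}. Condition (iv) of Theorem \ref{thm:girth} suggests that for large girth they may be the only obstruction.

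\begin{ques}
Let $G$ have girth at least $11$, and suppose that $G\setminus N_G[F]$ is not an even cycle for any $F\in\Delta_G$. Must $G$ be sequentially $S_2$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BD} C. Berge and P. Duchet, \emph{Strongly perfect graphs}, Ann. Discrete Math. \textbf{21} (1984), 57--61.

\bibitem{BC} T. B\i y\i ko\u{g}lu and Y. Civan, \emph{Vertex-decomposable graphs, codismantlability, Cohen-Macaulayness, and Castelnuovo-Mumford regularity}, Electron. J. Combin. \textbf{21} (2014), no. 1, P1.1.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{CCR} I. D. Castrill\'on, R. Cruz and E. Reyes, \emph{On well-covered, vertex decomposable and Cohen-Macaulay graphs}, Electron. J. Combin. \textbf{23} (2016), no. 2, P2.39; arXiv:1505.00060.

\bibitem{Ch} V. Chv\'atal, \emph{Perfectly ordered graphs}, Ann. Discrete Math. \textbf{21} (1984), 63--65.

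\bibitem{Di} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{FM} A. Ficarra and S. Moradi, \emph{Algebraic study on permutation graphs}, arXiv:2502.19992.

\bibitem{Go} A. Goodarzi, \emph{Sequentially $(S_r)$ is a topological property}, arXiv:2001.11397.

\bibitem{HTYZ} H. Haghighi, N. Terai, S. Yassemi and R. Zaare-Nahandi, \emph{Sequentially $S_r$ simplicial complexes and sequentially $S_2$ graphs}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1993--2005. Statement numbers refer to arXiv:1004.3376.

\bibitem{HYZ} H. Haghighi, S. Yassemi and R. Zaare-Nahandi, \emph{Bipartite $S_2$ graphs are Cohen-Macaulay}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{53} (2010), 125--132.

\bibitem{HN} P. Hell and J. Ne\v{s}et\v{r}il, \emph{Graphs and homomorphisms}, Oxford University Press, 2004.

\bibitem{Ho} C. T. Ho\`ang, \emph{On a conjecture of Meyniel}, J. Combin. Theory Ser. B \textbf{42} (1987), 302--312.

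\bibitem{HMT} D. T. Hoang, N. C. Minh and T. N. Trung, \emph{Cohen-Macaulay graphs with large girth}, J. Algebra Appl. \textbf{14} (2015), 1550112.

\bibitem{Jo} J. Jonsson, \emph{Optimal decision trees on simplicial complexes}, Electron. J. Combin. \textbf{12} (2005), R3.

\bibitem{Na} M. R. Namiq, \emph{Betti numbers of sequentially Cohen-Macaulay co-chordal graphs and their applications}, arXiv:2606.22513.

\bibitem{St} R. P. Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, 1996.

\bibitem{VT} A. Van Tuyl, \emph{Sequentially Cohen-Macaulay bipartite graphs: vertex decomposability and regularity}, Arch. Math. \textbf{93} (2009), 451--459.

\bibitem{VT26} A. Van Tuyl, \emph{Minimal examples of Cohen-Macaulay independence complexes that fail to be shellable or vertex decomposable}, arXiv:2610.09926.

\bibitem{VV} A. Van Tuyl and R. H. Villarreal, \emph{Shellable graphs and sequentially Cohen-Macaulay bipartite graphs}, J. Combin. Theory Ser. A \textbf{115} (2008), 799--814.

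\bibitem{Wo09} R. Woodroofe, \emph{Vertex decomposable graphs and obstructions to shellability}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3235--3246.

\bibitem{Wo11} R. Woodroofe, \emph{Chordal and sequentially Cohen-Macaulay clutters}, Electron. J. Combin. \textbf{18} (2011), P208.

\end{thebibliography}

\end{document}
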